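\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{typearea}\typearea{12}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\title{Unknotting number one, ribbon concordance,\\ and changemaker lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if an alternating knot is ribbon concordant to a knot of unknotting number one, then its own unknotting number is at most one. When the determinant is square-free, any smooth concordance suffices. For arbitrary knots and any number of crossing changes, we show that monotonicity of the unknotting number holds up to integral homology cobordism of branched double covers. As a $3$--manifold counterpart, we determine the lens spaces that admit a ribbon rational homology cobordism to an integral surgery on a knot.
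\end{abstract}

\section{Introduction}

Write $u(K)$ for the least number of crossing changes that turn a knot $K\subset S^3$ into the unknot. Following Gordon~\cite{Gor81}, we write $K_-\le K_+$, and say that $K_-$ is \emph{ribbon concordant} to $K_+$, if some smooth concordance from $K_-$ to $K_+$ has no local maxima. Imori, Park and Taniguchi~\cite{IPT} draw attention to the following question.

\begin{ques}\label{q:mono}
Does $K_-\le K_+$ imply $u(K_-)\le u(K_+)$?
\end{ques}

The answer is yes when $u(K_+)=0$, since the group of $K_-$ then embeds in a cyclic group~\cite[Lemma~3.1]{Gor81}. The case $u(K_+)=1$ is already difficult. By theorems of Scharlemann~\cite{Sch} and Miyazaki~\cite{Miy}, it contains the conjecture that a band sum of two nontrivial knots never has unknotting number one~\cite[Conjecture~1.1]{IPT}. In~\cite{IPT}, that conjecture is proved for slice band sums with a summand detected by singular instanton theory.

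Our main result settles the case $u(K_+)=1$ for all alternating $K_-$, with no assumption on $K_+$ or on the ribbon concordance.

\begin{thm}\label{thm:main}
Let $K_-$ be an alternating knot, and suppose that $K_-\le K_+$. Then
\[
u(K_+)\ge \min\{u(K_-),2\}.
\]
More precisely, if $K_-$ is nontrivial and $u(K_+)=1$, then every reduced alternating diagram of $K_-$ contains an unknotting crossing.
\end{thm}

Thus Question~\ref{q:mono} has a positive answer for every alternating $K_-$ with $u(K_-)\le2$. Taking $K_-=K_+$ gives McCoy's theorem~\cite{McC} on unknotting crossings, whose lattice-theoretic part we use. The ribbon hypothesis cannot be dropped: the alternating knot $8_{10}$ has unknotting number two~\cite{OS05b} and is concordant to the trefoil; see~\cite{OwS}. Its determinant is $27$, and such a square factor is unavoidable.

\begin{thm}\label{thm:sqfree}
Let $K$ be an alternating knot with square-free determinant. If $K$ is smoothly concordant to a knot of unknotting number one, then $u(K)\le1$.
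\end{thm}

Next we remove the alternating hypothesis and allow any number of crossing changes, at the price of a weaker conclusion. A cobordism from $Y_-$ to $Y_+$ is \emph{ribbon} if it is built on $Y_-$ from $1$-- and $2$--handles~\cite{DLVVW}. Let $\Sigma(K)$ denote the branched double cover of $K$. By the Montesinos trick~\cite{Mon}, $\Sigma(K)$ is half-integral surgery on a link in $S^3$ with $u(K)$ components.

\begin{thm}\label{thm:slides}
Let $Y_+$ be a rational homology $3$--sphere obtained by surgery on a $k$--component link in $S^3$, with coefficients of denominators $q_1,\dots,q_k\in\{1,2\}$. Suppose that there is a ribbon rational homology cobordism from $Y_-$ to $Y_+$. Then there is a ribbon integral homology cobordism from $Y_-$ to a surgery on a $k$--component link in $S^3$, with the same denominators and with linking matrix of the same signature.

In particular, if $K_-\le K_+$, then $\Sigma(K_-)$ is integrally homology cobordant to a half-integral surgery on a link with $u(K_+)$ components.
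\end{thm}

The double cover of a ribbon concordance is in general only a rational homology cobordism, and it may change the determinant. Theorem~\ref{thm:slides} removes this discrepancy. Consequently, any obstruction to half-integral surgery that depends only on the integral homology cobordism class of $\Sigma(K_-)$, such as one given by the linking form and the correction terms, also bounds $u(K_+)$ from below.

The paper~\cite{IPT} also conjectures that the Dehn surgery number of homology spheres is monotone under ribbon homology cobordism. Our method gives a statement of this kind for lens spaces and integral surgeries.

\begin{thm}\label{thm:lens}
For a lens space $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is an integral surgery on a Berge knot in $S^3$;
\item $L$ bounds a compact smooth $4$--manifold with $b_2=1$ that has a handle decomposition without $1$--handles;
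\item there is a ribbon rational homology cobordism from $L$ to an integral surgery on a knot in $S^3$.
\end{enumerate}
\end{thm}

Tange~\cite{Tan}, Ballinger~\cite{Bal}, and Jo, Park and Park~\cite{JPP} constructed simply connected $4$--manifolds with $b_2=1$ bounded by lens spaces that are not integral surgeries on knots. By Theorem~\ref{thm:lens}, all of these require $1$--handles.

The proofs adapt known methods. Section~\ref{sec:floer} follows Greene's changemaker argument~\cite{Gre14,Gre15}, which Gibbons~\cite{Gib} extended to rational slopes. Owens and Strle~\cite{OwS} used correction terms to obstruct concordance to knots of unknotting number one. The new point is that the changemaker condition survives a rational homology cobordism, for the primitive vector underlying the class of the knot, and that ribbonness makes the resulting embedding of lattices onto. The integral case of Theorem~\ref{thm:slides} is close to a lemma of Yasui~\cite[Lemma~3.1]{Yas}.

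\begin{rmk}
These results fall short of a full solution. We do not answer Question~\ref{q:mono} in general, and we neither prove nor disprove the two conjectures of~\cite{IPT}. In particular, our methods say nothing about a band sum of two slice knots of determinant one.
\end{rmk}

\section{Ribbon cobordisms to surgeries on links}

We first record the passage from knots to $3$--manifolds.

\begin{lem}\label{lem:cover}
The double cover $W$ of $S^3\times[0,1]$ branched along a smooth concordance from $K_-$ to $K_+$ is a rational homology cobordism from $\Sigma(K_-)$ to $\Sigma(K_+)$. If the concordance is ribbon, then so is $W$. For any ribbon cobordism $W$ from $Y_-$ to $Y_+$, the map $H_1(Y_+)\to H_1(W)$ is onto.
\end{lem}

\begin{proof}
The first statement is standard; see~\cite{CG}. Each local minimum of the concordance contributes a $1$--handle to $W$, and each saddle a $2$--handle. Finally, a ribbon cobordism is built on $Y_+$ from $2$-- and $3$--handles.
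\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slides}]
The given cobordism has the same number $r$ of $1$-- and $2$--handles. Let $Z=Y_-\#r(S^1\times S^2)$, and let $c=c_1\cup\dots\cup c_r\subset Z$ be the framed attaching link of the $2$--handles. Push the cores of the $k$ surgery solid tori of $Y_+$ into $Z\smallsetminus c$, and call them $J=J_1\cup\dots\cup J_k$. Each $J_j$ carries a slope $\alpha_j$ at distance $q_j$ from its meridian, and surgery on $c\cup J$ yields $S^3$.

Let $b_i$ and $a_j$ be the classes of $c_i$ and $J_j$ in $H_1(Z)/H_1(Y_-)\cong\Z^r$, and let $B$ be the subgroup generated by the $b_i$. The cobordism determined by $c$ is a rational homology cobordism exactly when $B$ has finite index, and an integral one exactly when $B=\Z^r$. Since $H_1(S^3)=0$, the surgery slopes generate the first homology of the exterior of $c\cup J$. Hence
\begin{equation}\label{eq:gen}
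b_1,\dots,b_r,\ q_1a_1,\dots,q_ka_k \quad\text{generate }\Z^r .
\end{equation}

Consider the following moves.
\begin{itemize}
\item[(a)] Slide $c_i$ over $c_l$, replacing $b_i$ by $b_i\pm b_l$.
\item[(b)] Slide $J_j$ over $c_i$, replacing $a_j$ by $a_j\pm b_i$.
\item[(c)] Band sum $c_i$ with the curve $\alpha_j$, replacing $b_i$ by $b_i\pm q_ja_j$.
\end{itemize}
Each move is an isotopy of one component, together with its slope, in the manifold obtained by surgery on another. So the total surgery is still $S^3$, the framing of $c$ stays integral, and the distances $q_j$ are unchanged. In particular, \eqref{eq:gen} continues to hold. Moreover, at every stage, surgery on $c$ alone gives a manifold that is surgery on the link $J^\circ\subset S^3$ dual to $J$, with denominators $q_1,\dots,q_k$.

Suppose that $1<[\Z^r:B]<\infty$. By \eqref{eq:gen}, some $q_ja_j$ lies outside $B$. Write $a_j=xw$, with $x\in\Q$ and $w$ a primitive element of $B$. After moves (a), reordering and reorienting, we may assume $b_1=w$. After moves (b), we may assume $|x|\le\frac12$. We have $q_jx\notin\Z$ and $q_j\le 2$, so $0<|q_jx|<1$. One move (c) now replaces $b_1$ by $(1-|q_jx|)\,b_1$. This lowers the index of $B$ and keeps it finite. After finitely many repetitions, $B=\Z^r$.

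It remains to compare signatures. Moves (a) and (b) do not change the surgery diagram $J^\circ$. In the manifold obtained by surgery on $J$, move (c) is a crossing change between $c_i$ and $J_j^\circ$. Seen in $S^3$, it therefore slides $J_j^\circ$ over the integrally framed knot $c_i^\circ$ dual to $c_i$. This changes the rational linking matrix $Q$ of $J^\circ\cup c^\circ$ by a congruence. The matrix $Q$ has size $k+r$ and nullity $b_1(Z)=r$. Before and after each move, its $J^\circ$--block is nonsingular, because $B$ has finite index. That block thus has the same signature as $Q$, and this signature is unchanged.

The last assertion of the theorem follows from Lemma~\ref{lem:cover} and the Montesinos trick.
\end{proof}

\section{Constraint from Heegaard Floer theory}\label{sec:floer}

We use three properties of the correction term $d(Y,\fs)$ of a spin$^c$ rational homology $3$--sphere.

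First, $d$ is additive under connected sum and invariant under spin$^c$ rational homology cobordism~\cite{OS03}.

Second, if $P$ is a negative-definite smooth $4$--manifold with boundary $Y$, then
\begin{equation}\label{eq:ineq}
c_1(\ft)^2+b_2(P)\le 4\,d(Y,\ft|_Y)
\end{equation}
for every spin$^c$ structure $\ft$ on $P$~\cite[Theorem~9.6]{OS03}. One calls $P$ \emph{sharp} if every spin$^c$ structure on $Y$ has an extension for which equality holds. We write $\Lambda_P$ for the negative of the intersection lattice of $P$.

Third, let $X$ be the trace of $n$--surgery on a knot $\kappa\subset S^3$, where $n>0$, and let $S$ generate $H_2(X)$. For $t\equiv n\pmod 2$, let $\fs_t$ be the restriction to $S^3_n(\kappa)$ of the spin$^c$ structure on $X$ with $\langle c_1,S\rangle=t$. By Ni and Wu~\cite[Proposition~1.6]{NW}, there are integers $V_0\ge V_1\ge\dots\ge0$ such that
\begin{equation}\label{eq:NW}
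d(S^3_n(\kappa),\fs_t)=\frac{t^2-n}{4n}-2V_{(n-|t|)/2}\qquad\text{for }|t|\le n .
\end{equation}

A vector $\tau\in\Z^N$ with nonnegative entries is a \emph{changemaker} if every integer between $0$ and $\sum_i\tau_i$ is the sum of some of its entries. We write $|v|^2=v\cdot v$ for $v\in\Z^N$.

\begin{prp}\label{prp:cm}
Let $P$ be a sharp $4$--manifold with boundary $Y$, with $H_1(P)=0$ and $b_2(P)=r$. Let $W$ be a rational homology cobordism from $Y$ to $Y_+=S^3_n(\kappa)$, where $n>0$. Then $\Lambda_P$ embeds with finite index in $\tau^\perp\subset\Z^{r+1}$, for a primitive changemaker $\tau$. If $H_1(Y_+)\to H_1(W)$ is onto, then the index is one.
\end{prp}

\begin{proof}
The closed manifold $M=P\cup W\cup(-X)$ is negative definite, with $b_2(M)=r+1$. By Donaldson's theorem~\cite{Don}, we may identify $H_2(M)/\mathrm{torsion}$, with the negative of its intersection form, with $\Z^{r+1}$. Write the image of $S$ as $m\tau$, where $m\ge1$ and $\tau$ is primitive. After changing signs of basis vectors, the entries of $\tau$ are nonnegative. We have $n=m^2|\tau|^2$, and $\Lambda_P$ is a finite-index sublattice of $\tau^\perp$. Put $T=\sum_i\tau_i$, so that $mT\le n$.

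Let $c\in\Z^{r+1}$ be a characteristic vector, that is, one with odd entries. Suppose that $t=c\cdot\tau$ satisfies $|t|\le T$. Choose a spin$^c$ structure $\ft$ on $M$ whose first Chern class is $c$ modulo torsion. It restricts to $\fs_{mt}$ on $Y_+$, and so $d(Y,\ft|_Y)=d(Y_+,\fs_{mt})$. The rational cohomology $H^2(M;\Q)$ is the orthogonal sum of $H^2(P;\Q)$ and $H^2(-X;\Q)$. Together with \eqref{eq:ineq} and \eqref{eq:NW}, this gives
\begin{equation}\label{eq:key}
\begin{aligned}
|c|^2=\frac{(mt)^2}{n}-c_1(\ft|_P)^2
&\ge \frac{(mt)^2}{n}+r-4\,d(Y_+,\fs_{mt})\\
&=r+1+8V_{(n-m|t|)/2}.
\end{aligned}
\end{equation}
Since $P$ is sharp, we can change $\ft$ on $P$, keeping it fixed on $W\cup(-X)$, so that \eqref{eq:ineq} becomes an equality. Hence some characteristic vector $c'$ with $c'\cdot\tau=t$ attains equality in \eqref{eq:key}.

Apply \eqref{eq:key} to $c=(1,\dots,1)$. It shows that $V_{(n-mT)/2}=0$, and therefore $V_{(n-m|t|)/2}=0$ whenever $|t|\le T$. Now let $0\le s\le T$ be an integer, and put $t=T-2s$. Because $\tau$ is primitive, some characteristic vector pairs with $\tau$ to give $t$. The corresponding vector $c'$ has $|c'|^2=r+1$, so all its entries are $\pm1$. The entries of $\tau$ at the places where $c'$ equals $-1$ add up to $s$. Thus $\tau$ is a changemaker.

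Finally, suppose that $H_1(Y_+)\to H_1(W)$ is onto. Then $X'=W\cup(-X)$ has $H_1(X')=0$. It follows that $H_1(M)=0$, and that
\[
H_2(M,P)\cong H_2(X',\partial X')\cong H^2(X')
\]
is torsion-free. The exact sequence of the pair $(M,P)$ shows that $\Lambda_P$ is a primitive sublattice of $\Z^{r+1}$. Hence $\Lambda_P=\tau^\perp$.
\end{proof}

We now turn to half-integral slopes. Let $e_{-1},e_0,\dots,e_r$ be an orthonormal basis of $\Z^{r+2}$. A \emph{half-integer changemaker lattice} is a lattice $\langle\rho,\sigma\rangle^\perp\subset\Z^{r+2}$, where
\[
\rho=e_{-1}-e_0,\qquad \sigma=e_0+\sigma_1e_1+\dots+\sigma_re_r,
\]
and where $0\le\sigma_1\le\dots\le\sigma_r$ and $\sigma_i\le1+\sigma_1+\dots+\sigma_{i-1}$ for every $i$. These are the change-maker lattices of~\cite[Section~2.2]{McC}.

\begin{prp}\label{prp:half}
Let $P$ be a sharp $4$--manifold with boundary $Y$ and $H_1(P)=0$, and suppose that $\det\Lambda_P$ is odd. Let $W$ be a rational homology cobordism from $Y$ to $Y_+=S^3_{p/2}(\kappa)$, where $p>0$ is odd. Then $\Lambda_P$ embeds with finite index in a half-integer changemaker lattice. The index is one if $H_1(Y_+)\to H_1(W)$ is onto, or if $\det\Lambda_P$ is square-free.
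\end{prp}

\begin{proof}
By~\cite[Corollary~7.3]{Gor83}, $Y_+\#\RP^3$ is $2p$--surgery on the $(2,p)$--cable of $\kappa$. Summing $W$ with $\RP^3\times[0,1]$ along an arc gives a rational homology cobordism from $Y\#\RP^3$ to $Y_+\#\RP^3$. This operation preserves the surjectivity condition on first homology. The disk bundle over $S^2$ of Euler number $-2$ is a sharp filling of $\RP^3$, whose correction terms are $\pm\frac14$. Its boundary sum with $P$ is therefore sharp.

Let $r=b_2(P)$. Proposition~\ref{prp:cm} gives a primitive changemaker $\tau\in\Z^{r+2}$ and an embedding
\[
\Lambda_P\oplus\Z\rho\subset\tau^\perp,\qquad |\rho|^2=2,
\]
of finite index $h$. Here $h=1$ under the surjectivity condition. Comparing determinants gives $2\det\Lambda_P=h^2|\tau|^2$. Thus $h$ is odd and $h^2$ divides $\det\Lambda_P$. In particular, $h=1$ in the square-free case.

Since $h$ is odd, $\rho\cdot v$ is even for every $v\in\tau^\perp$. The reduction of $\tau^\perp$ modulo $2$ is the hyperplane annihilated by $\tau$, and $\rho\not\equiv0\pmod2$. It follows that $\tau\equiv\rho\pmod2$. So $\tau$ has exactly two odd entries, and they are equal because $\tau\cdot\rho=0$. A nonzero changemaker has an entry equal to $1$. After reordering the basis, we therefore have
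\[
\rho=e_{-1}-e_0,\qquad \tau=e_{-1}+e_0+2\sigma_1e_1+\dots+2\sigma_re_r,
\]
with $0\le\sigma_1\le\dots\le\sigma_r$.

Let $0\le s\le\sum_i\sigma_i$. Any way of writing $2s+1$ as a sum of entries of $\tau$ uses exactly one odd entry, so $s$ is a sum of some of the $\sigma_i$. If $\sigma_i>1+\sigma_1+\dots+\sigma_{i-1}$ for some $i$, this would fail for $s=1+\sigma_1+\dots+\sigma_{i-1}$. Hence $\sigma=(\tau-\rho)/2$ has the required form. Finally, $\rho$ pairs evenly with $\tau^\perp$, so
\[
\tau^\perp=\langle\rho,\sigma\rangle^\perp\oplus\Z\rho .
\]
Thus $\Lambda_P$ has index $h$ in $\langle\rho,\sigma\rangle^\perp$.
\end{proof}

\section{Applications to unknotting and Dehn surgery}

\subsection{Alternating knots}

Let $D$ be a reduced alternating diagram of a nontrivial knot $K$. Its two checkerboard colorings give two positive-definite Goeritz lattices, both of determinant $\det K$. Mirroring $D$ exchanges them. We use the following two results.
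\begin{itemize}
\item With either orientation, $\Sigma(K)$ bounds a simply connected sharp $4$--manifold $P$ for which $\Lambda_P$ is one of the Goeritz lattices of $D$ (Ozsv\'ath--Szab\'o~\cite[Section~3]{OS05a}).
\item If a Goeritz lattice of $D$ is isomorphic to a half-integer changemaker lattice, then $D$ contains an unknotting crossing (McCoy~\cite[Theorem~3]{McC}, applied to $D$ or its mirror).
\end{itemize}

The next statement contains both theorems on alternating knots.

\begin{thm}\label{thm:body}
Let $D$ be a reduced alternating diagram of a nontrivial knot $K$. Suppose that $C$ is a smooth concordance from $K$ to a knot $K_+$ with $u(K_+)=1$. Then one of the Goeritz lattices of $D$ embeds with finite index in a half-integer changemaker lattice. If $C$ is ribbon, or if $\det K$ is square-free, then $D$ contains an unknotting crossing.
\end{thm}

\begin{proof}
By the Montesinos trick, $\Sigma(K_+)=S^3_{p/2}(\kappa)$ for a knot $\kappa$ and an odd integer $p$. After mirroring $K$, $K_+$ and $C$ if necessary, we may assume $p>0$. Let $W$ be the double cover branched along $C$. Let $P$ be a simply connected sharp filling of $\Sigma(K)$ for which $\Lambda_P$ is a Goeritz lattice of $D$. Since $\det\Lambda_P=\det K$ is odd, Lemma~\ref{lem:cover} and Proposition~\ref{prp:half} give the embedding.

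If $C$ is ribbon, then $H_1(\Sigma(K_+))\to H_1(W)$ is onto by Lemma~\ref{lem:cover}. In this case, and also when $\det K$ is square-free, Proposition~\ref{prp:half} shows that the embedding is an isomorphism. McCoy's theorem then provides an unknotting crossing in $D$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sqfree}]
Both statements are trivial for the unknot. For Theorem~\ref{thm:main}, there is nothing to prove if $u(K_+)\ge2$, and the case $u(K_+)=0$ is Gordon's result recalled in the introduction. The case $u(K_+)=1$ is the ribbon case of Theorem~\ref{thm:body}. Theorem~\ref{thm:sqfree} is its square-free case.
\end{proof}

\begin{rmk}
Ribbonness enters the proof of Theorem~\ref{thm:body} only through the surjectivity of $H_1(\Sigma(K_+))\to H_1(W)$. Its conclusion therefore holds for every smooth concordance for which the group of $K_+$ surjects onto the group of the concordance exterior.
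\end{rmk}

\subsection{Lens spaces}

The lens space $L(p,q)$ bounds a sharp linear plumbing, whose lattice $\Lambda(p,q)$ has no vector of norm one~\cite[Section~2]{Gre13}. Greene proved that if $\Lambda(p,q)\cong\tau^\perp$ for a changemaker $\tau$ with positive entries, then $L(p,q)$ is an integral surgery on a Berge knot~\cite[Theorem~1.7]{Gre13}.

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
The trace of the surgery shows that (1) implies (2).

Assume (2), and let $N$ be such a $4$--manifold. We may assume that $N$ has one $0$--handle and no $4$--handle. As $N$ is simply connected with rational homology sphere boundary, $H_2(N)\cong\Z$ and $H_3(N)=0$. A generator of $H_2(N)$ is represented by a primitive vector in the group of $2$--chains. After handle slides it is carried by a single $2$--handle, as in~\cite[Lemma~3.1]{Yas}. That handle and the $0$--handle form a knot trace $X\subset N$, and the inclusion is an isomorphism on homology. The complement of $X$ is thus a homology cobordism, built on $\partial X$ from $2$-- and $3$--handles. Turned upside down, it is a ribbon cobordism from $L$ to $\partial X$. This proves (3).

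Assume (3). The surgery coefficient is nonzero, and after reversing orientations we may take it to be positive. Write $L=L(p,q)$. By Lemma~\ref{lem:cover} and Proposition~\ref{prp:cm}, $\Lambda(p,q)\cong\tau^\perp$ for a changemaker $\tau$. A zero entry of $\tau$ would give a vector of norm one in $\Lambda(p,q)$, so all entries are positive. Greene's theorem now gives (1).
\end{proof}

\end{document}
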